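\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[a4paper,left=3cm,right=3cm,bottom=3cm,top=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\CC{{\mathbf C}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\PP{{\mathbf P}}
\def\O{{\mathscr O}}
\def\I{{\mathscr I}}
\def\Pos{{\mathscr P}}
\def\Cox{\operatorname{Cox}}
\def\Pic{\operatorname{Pic}}
\def\Dec{\operatorname{Dec}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\End{\operatorname{End}}
\def\coker{\operatorname{coker}}
\def\db{\bar\partial}

\begin{document}

\title{Generators of Cox rings of K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a sharp bound for the number of minimal generators, in each degree, of the Cox ring of an arbitrary complex projective K3 surface. In particular, every ample degree of a minimal generator is Brill--Noether general in the sense of Mukai, unless it is the ramification class of a double cover of a del Pezzo surface of degree at least six.
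\end{abstract}

\maketitle

\section{Introduction}

\noindent The generators of the section ring of a single line bundle on a K3 surface $X$ have been known since the work of Saint-Donat \cite{SD74}. The Cox ring $\Cox(X)$ collects the sections of all line bundles, and finding its generators is the first step towards any presentation of it. The number $b(D)$ of minimal generators in a degree $D\in\Pic(X)$ has a simple geometric meaning: it is the codimension of the span of the non-integral curves in $|D|$. This paper studies $b(D)$ for every complex projective K3 surface. There is no restriction on the Picard number, and $\Cox(X)$ need not be finitely generated.

Artebani, Hausen and Laface \cite{AHL10} characterized the K3 surfaces with finitely generated Cox ring and computed this ring for several families. Ottem \cite{Ott13} used Koszul cohomology to produce generating sets, and found presentations in examples of Picard number two. The best general result is due to Artebani, Correa Deisler and Laface \cite{ACL21}: the degree of a minimal generator is the class of a $(-2)$-curve, or a sum of at most three elements of the Hilbert basis of the nef cone, or $2(F+F')$ for elliptic pencils with $F\cdot F'=2$. For surfaces of Picard number three and four with finitely generated Cox ring, these candidates were sifted by computer in \cite{ACL21} and \cite{ACR23}, and some degrees were left undecided.

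Our aim is to show that the generators are governed by Brill--Noether theory. Call an ample class $D$ \emph{exceptional} if $D=-\pi^*K_Y$ for a double cover $\pi:X\to Y$ of a del Pezzo surface of degree at least six. Our main result, Theorem \ref{main}, says that if $D$ is ample and not exceptional, then
\begin{equation}\label{bound}
b(D)\le \max\{0,\;h^0(D)-h^0(A)\,h^0(B)\}
\end{equation}
whenever $D=A+B$ with $A,B$ non-zero and effective. It also says that $b(D)=0$ if such a $D$ is a sum of three moving classes. Following Mukai \cite{Muk02}, $D$ is \emph{Brill--Noether general} if $h^0(A)h^0(B)<h^0(D)$ for all $A,B$ as above. Thus a non-exceptional ample degree of a minimal generator must be Brill--Noether general.

Equality holds in \eqref{bound} when $D$ has only one decomposition. We also determine $b(D)$ for the exceptional and the non-ample classes. This gives the exact number of generators in all degrees other than the ample Brill--Noether general ones with several decompositions. In those degrees we obtain in general only upper and lower bounds, and an example shows that there $b(D)$ is not a function of the pair $(\Pic(X),D)$. As applications, we replace ``three'' by ``two'' in the theorem of \cite{ACL21}, with an explicit list of exceptions, and we bound the squares of the ample degrees of generators linearly in the exponent of the discriminant group of $\Pic(X)$.

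Section \ref{cox} contains standard facts and treats the non-ample degrees. In Section \ref{mult} we prove a maximal rank theorem for multiplication maps. As in \cite{GL86}, a functional on the cokernel defines an extension of vector bundles. The main point is that if there is also a kernel, a fixed point argument produces a non-split extension which is not simple. We analyze it by the method of Lazarsfeld \cite{Laz86}, in a form close to that of Lelli-Chiesa \cite{LC15} and of Shatova \cite{Sha26}, who proved that smooth curves in a Brill--Noether general class are Brill--Noether general. Section \ref{ample} deals with sums of three moving classes, where the del Pezzo surfaces appear, and proves the main theorem. Section \ref{examples} contains examples.

\section{Cox rings of K3 surfaces}\label{cox}

\noindent Let $X$ be a smooth complex projective K3 surface. After choosing divisors representing a basis of $\Pic(X)$, we have the graded ring
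$$\Cox(X)=\bigoplus_{D\in \Pic(X)}H^0(D).$$
A \emph{decomposition} of a class $D$ is an unordered pair $\{A,B\}$ of non-zero effective classes with $A+B=D$. Let $\Dec(D)\subset H^0(D)$ be the sum, over all decompositions, of the images of the maps
$$\mu_{A,B}:H^0(A)\otimes H^0(B)\to H^0(D).$$
For $D\neq0$, any minimal set of homogeneous generators of $\Cox(X)$ has exactly
$$b(D)=\dim H^0(D)/\Dec(D)$$
elements of degree $D$. Clearly
\begin{equation}\label{lower}
b(D)\ge h^0(D)-\sum_{\{A,B\}}h^0(A)\,h^0(B).
\end{equation}

A class $N$ is \emph{moving} if $h^0(N)\ge2$. It is \emph{free} if it is the class of a smooth irreducible curve of positive genus. An \emph{elliptic pencil} is a free class of square zero. We write $x_C$ for a section defining an effective divisor $C$.

\begin{proposition}\label{facts}
Let $N$ be a non-zero effective class on $X$.
\begin{enumerate}[i)]
\item If $N$ is nef, then it is free, or of the form $kF$ or $kF+\Gamma$. Here $k\ge2$, $F$ is an elliptic pencil and $\Gamma$ is a $(-2)$-curve with $F\cdot\Gamma=1$. The fixed part of $|kF+\Gamma|$ is $\Gamma$.
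\item If $N$ is free, then $|N|$ is base-point free. If moreover $N^2>0$, the associated morphism has degree $1$ or $2$ onto its image.
\item If $N^2\ge0$, then $H^1(N)\neq0$ if and only if $N=kF$ with $F$ an elliptic pencil and $k\ge2$, or $N\cdot\Delta\le-2$ for an effective class $\Delta$ with $\Delta^2=-2$. In particular $H^1(N)=0$ if $N$ is free, or nef and big.
\item Two free classes have intersection number at least $2$, unless they are the same elliptic pencil.
\end{enumerate}
\end{proposition}

\begin{proof}
For i) and ii) see \cite{SD74}, and for iii) see \cite{KL07}. Part iv) follows from the Hodge index theorem, since a smooth curve of positive genus has no base-point free linear series of degree one.
\end{proof}

Let $\Pos$ be the set of non-zero effective classes $N$ with $N^2\ge0$. They are moving, since $h^0(N)\ge\chi(N)=N^2/2+2$. Suppose that $N\in\Pos$, and that $\Delta^2=-2$ and $N\cdot\Delta<0$. Then $(N-\Delta)^2\ge N^2$ and $(N-\Delta)\cdot N>0$, so $N-\Delta\in\Pos$. We use this without comment.

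The next two lemmas are standard; compare \cite[\S3]{Sha26} and \cite[\S2]{ACL21} respectively.

\begin{lemma}\label{absorb}
Let $D=N_1+\dots+N_k+\Delta$ be ample, with $k\ge1$, $N_i\in\Pos$ and $\Delta$ effective. Then $\Delta=\sum\Delta_i$ with $\Delta_i$ effective and $(N_i+\Delta_i)^2\ge N_i^2$.
\end{lemma}

\begin{proof}
Suppose that $\Delta\neq0$. If $\Delta\cdot\sum N_i\le0$, then $\Delta^2\ge\Delta\cdot D>0$, and the Hodge index theorem gives $\Delta\cdot N_i>0$ for all $i$, which is absurd. So some component $C$ of $\Delta$ has $C\cdot N_i\ge1$ for some $i$. As $C^2\ge-2$, we get $(N_i+C)^2\ge N_i^2$. Now use induction on $D\cdot\Delta$.
\end{proof}

\begin{lemma}\label{koszul}
Let $C,C'$ be non-zero effective divisors without common components, and let $Z=C\cap C'$. If $D-C-C'$ is effective and $H^1(D-C-C')=0$, then $H^0(\I_Z(D))\subset\Dec(D)$.
\end{lemma}

\begin{proof}
Twist the Koszul resolution
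\begin{equation}\label{kos}
0\to\O(-C-C')\to\O(-C)\oplus\O(-C')\to\I_Z\to0
\end{equation}
by $D$ and take global sections.
\end{proof}

The non-ample degrees are elementary.

\begin{proposition}\label{nonample}
Let $D$ be a non-zero effective class which is not ample.
\begin{enumerate}[i)]
\item If $D$ is not nef, then $b(D)=1$ if $D$ is the class of a $(-2)$-curve, and $b(D)=0$ otherwise.
\item If $D=kF$ for an elliptic pencil $F$ with $r$ reducible fibres, then $b(D)=\max\{0,2-r\}$ for $k=1$, and $b(D)=0$ for $k\ge2$.
\item If $D$ is nef and big, choose a $(-2)$-curve $\Gamma$ with $D\cdot\Gamma=0$. Then $b(D)\le1$. Equality holds if and only if $\Gamma$ is not fixed in $|D|$, but is fixed in $|A|$ or in $|B|$ for every decomposition $\{A,B\}$ of $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $D\cdot\Gamma<0$ for a curve $\Gamma$, then $H^0(D)=x_\Gamma H^0(D-\Gamma)$, which gives i). For ii), use $H^0(kF)=\operatorname{Sym}^kH^0(F)$. In iii), the subspace $x_\Gamma H^0(D-\Gamma)\subset\Dec(D)$ has codimension at most one in $H^0(D)$. So $b(D)=1$ exactly when this subspace is proper and contains the image of every $\mu_{A,B}$.
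\end{proof}

\section{Multiplication maps}\label{mult}

\noindent We begin with the construction of non-simple extensions.

\begin{lemma}\label{extension}
Let $S,T$ be vector bundles on $X$ with $\Ext^1(S,S)=\Ext^1(T,T)=0$. If $\Hom(S,T)\neq0$ and $\Ext^1(T,S)\neq0$, then there is a non-split extension $0\to S\to E\to T\to0$ such that $E$ is not simple.
\end{lemma}

\begin{proof}
Fix a non-zero map $t:S\to T$. Identify $\Ext^1(T,S)$ with a vector space $U$ of $\db$-closed $(0,1)$-forms with values in $T^\vee\otimes S$. By the vanishing assumptions, there are smooth endomorphisms $\alpha(u)$ of $S$ and $\beta(u)$ of $T$, depending linearly on $u\in U$, with
$$\db\alpha(u)=ut,\qquad \db\beta(u)=tu.$$
The form $\alpha(u)u+u\beta(u)$ is $\db$-closed, as its differential is $ut\wedge u-u\wedge tu=0$. Taking its class defines a homogeneous quadratic map $m:U\to U$.

Either $m$ has a non-trivial zero, or it defines an endomorphism of the projective space of lines in $U$, and such an endomorphism has a fixed point. So there are $u\neq0$ and $\lambda\in\CC$ with $m(u)=\lambda u$. Choose a smooth map $y:T\to S$ with $\db y=\lambda u-\alpha(u)u-u\beta(u)$, and put
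$$\Phi=\begin{pmatrix}0&u\\0&0\end{pmatrix},\qquad
\varepsilon=\begin{pmatrix}\lambda-\alpha(u)&y\\ t&\beta(u)\end{pmatrix}.$$
The extension $E$ with class $u$ is the smooth bundle $S\oplus T$ with the operator $\db+\Phi$. Our equations say that $\db\varepsilon+\Phi\varepsilon-\varepsilon\Phi=0$. Hence $\varepsilon$ is a holomorphic endomorphism of $E$, and it is not a scalar because $t\neq0$.
\end{proof}

Call a non-zero torsion-free sheaf $G$ \emph{admissible} if it is globally generated outside a finite set and $\Hom(G,\O)=0$. Non-zero torsion-free quotients and double duals of admissible sheaves are admissible. The following lemma is a version of the argument of \cite{Laz86}; see also \cite{LC15} and \cite{Sha26}.

\begin{lemma}\label{admissible}
Let $G$ be admissible of rank $r$. Put $L=c_1(G)$ and $s=h^0(G)-r$. Then $L$ is moving and $s\ge1$. If $L$ is not a sum of two moving classes, then $G^{\vee\vee}$ is simple and
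$$h^0(L)\ge rs+1.$$
\end{lemma}

\begin{proof}
The line bundle $\O(L)$ is generated outside a finite set. If it were trivial, $r$ general sections would give $\O^r\simeq G^{\vee\vee}$, contrary to $\Hom(G,\O)=0$. So $L$ is moving. If $s=0$, then $G$ is trivial outside a finite set and $L=0$. Hence $s\ge1$.

For the remaining claims we may assume that $G$ is locally free. If $G$ is not simple, it has a non-zero endomorphism which is not of full rank. Let $N$ be its image and $K\subset G$ the saturation of $N$. Then $N$ and $G/K$ are admissible, so $L=c_1(K)+c_1(G/K)$ is a sum of two moving classes. This proves simplicity.

Since $\Ext^1(G,\O)=H^1(G)^*$, there is a universal extension
$$0\to H^1(G)\otimes\O\to G'\to G\to0.$$
Here $H^1(G')=H^2(G')=0$, and all sections of $G$ lift to $G'$. So $G'$ is an admissible bundle of some rank $r'\ge r$, with $c_1(G')=L$ and $\chi(G')=r'+s$. It is simple by the previous paragraph. Riemann--Roch and Serre duality give
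\begin{equation}\label{euler}
2r's-L^2=\chi(G',G')=2-\dim\Ext^1(G',G')\le2.
\end{equation}
Therefore $rs+1\le L^2/2+2\le h^0(L)$.
\end{proof}

\begin{theorem}\label{maxrank}
Let $D$ be an ample class which is not a sum of three moving classes. Suppose that $\{A,B\}$ maximizes $h^0(A)h^0(B)$ among the decompositions of $D$ into two moving classes. Then $\mu_{A,B}$ is injective or surjective.
\end{theorem}

\begin{proof}
Put $a=h^0(A)$ and $b=h^0(B)$, and assume that $a\ge b$.

We first show that $A$ and $B$ are free. By the hypothesis on $D$, neither member of a decomposition into moving classes is a sum of two moving classes. So by Proposition \ref{facts}, the moving parts $A_0,B_0$ of $A,B$ are free, and $\chi(A_0)=a$, $\chi(B_0)=b$. Lemma \ref{absorb} gives a decomposition $\{A',B'\}$ with $A'-A_0$ and $B'-B_0$ effective, $\chi(A')\ge a$ and $\chi(B')\ge b$. By maximality,
$$h^0(A')=\chi(A')=a,\qquad h^0(B')=\chi(B')=b.$$
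If a $(-2)$-curve $\Gamma$ has $\Gamma\cdot A'<0$, then $\Gamma\cdot B'\ge2$. Hence $\chi(A'-\Gamma)\ge a$ and $\chi(B'+\Gamma)>b$, contradicting maximality. So $A'$ is nef, and thus free. As $h^0(A')=h^0(A_0)$, we get $A'=A_0$. Likewise $B'=B_0$. It follows that $A=A_0$ and $B=B_0$.

If $a=2$, then $A$ and $B$ are distinct elliptic pencils. The base-point free pencil trick gives $\ker\mu_{A,B}=H^0(B-A)$, which vanishes since $(B-A)\cdot B<0$. So assume that $a\ge3$, and define a bundle $S$ of rank $a-1$ by
$$0\to S^\vee\to H^0(A)\otimes\O\to\O(A)\to0.$$
It is globally generated, with $h^0(S)=a$ and $H^1(S)=H^2(S)=0$. So $S$ is admissible with $c_1(S)=A$. Since $A^2=2a-4$, formula \eqref{euler} gives $\Ext^1(S,S)=0$. As $H^1(B)=0$, we also have
$$\ker\mu_{A,B}=\Hom(S,\O(B)),\qquad(\coker\mu_{A,B})^*=\Ext^1(\O(B),S).$$

Suppose that both spaces are non-zero. By Lemma \ref{extension}, there is a non-split sequence
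\begin{equation}\label{E}
0\to S\to E\to\O(B)\to0
\end{equation}
with $E$ not simple. The bundle $E$ is globally generated and admissible, of rank $a$, with $c_1(E)=D$ and $h^0(E)=a+b$. The finite-dimensional algebra $\End(E)\neq\CC$ contains a non-zero element of square zero or a non-trivial idempotent. In either case $E$ has an endomorphism of some rank $r_1$ with $1\le r_1\le a/2$. Let $K$ be the saturation of its image. Then $Q=E/K$ is admissible of rank $r_2=a-r_1\ge2$. The subsheaf $K_0\subset K$ generated by $H^0(K)$ contains the image of the endomorphism, so it is admissible of rank $r_1$.

Put $D_1=c_1(K)$, $D_2=c_1(Q)$, $s_1=h^0(K)-r_1$ and $s_2=h^0(Q)-r_2$. Then $s_1+s_2\ge b$, and $D_1-c_1(K_0)$ is effective. We apply Lemma \ref{admissible} to $K_0$ and $Q$. It shows first that $s_i\ge1$ and that $\{D_1,D_2\}$ is a decomposition of $D$ into moving classes. So neither $D_i$ is a sum of two moving classes, and the lemma then gives $h^0(D_i)\ge r_is_i+1$. By maximality,
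\begin{align*}
ab\ \ge\ h^0(D_1)h^0(D_2)\ &\ge\ (r_1s_1+1)(r_2s_2+1)\\
&=\ (r_1+r_2)(s_1+s_2)+(r_1s_2-1)(r_2s_1-1)\ \ge\ ab.
\end{align*}
Equality holds throughout. Since $r_2\ge2$, we get $r_1=s_2=1$ and $h^0(D_1)=s_1+1=b$. Being saturated of rank one, $K$ is the line bundle $\O(D_1)$.

Consider the composite $K\to E\to\O(B)$. If it is non-zero, it is bijective on global sections, and hence an isomorphism because $B$ is free. This would split \eqref{E}. So $K\subset S$. The sheaf $S/K\subset Q$ is torsion-free of rank $a-2\ge1$, and thus admissible. Then $D=D_1+c_1(S/K)+B$ is a sum of three moving classes, a contradiction.
\end{proof}

\section{Generators of ample degree}\label{ample}

\noindent We now turn to the classes excluded from Theorem \ref{maxrank}. In the next three lemmas, $D$ is an ample class which is a sum of three moving classes, and $b(D)>0$. We fix a non-zero linear functional $\varphi$ on $H^0(D)$ which vanishes on $\Dec(D)$.

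\begin{lemma}\label{triple}
There are free classes $N_1,N_2,N_3$ with sum $D$ and $N_i\cdot N_j\ge2$ for $i\neq j$.
\end{lemma}

\begin{proof}
Lemma \ref{absorb}, applied to the three moving parts, gives a triple $(N_1,N_2,N_3)$ in $\Pos$ with sum $D$. For any such triple, $q=\sum N_i^2\le D^2$. Call the triple \emph{maximal} if $q$ is as large as possible. Transferring a class $u$ from $N_i$ to $N_j$ changes $q$ by $2u\cdot(N_j-N_i)+2u^2$.

Consider any maximal triple, and let $\{i,j,k\}=\{1,2,3\}$. Suppose that $\Delta$ is effective, with $\Delta^2=-2$ and $\Delta\cdot N_i<0$. Then $\Delta\cdot(N_j+N_k)\ge2$, as $D$ is ample. If $\Delta\cdot N_j>0$, we may transfer $\Delta$ from $N_i$ to $N_j$, so $\Delta\cdot N_j-\Delta\cdot N_i\le2$. The same applies to $N_k$, and we conclude that
\begin{equation}\label{roots}
\Delta\cdot N_i=-1,\qquad\Delta\cdot N_j=\Delta\cdot N_k=1.
\end{equation}
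No $N_i$ is of the form $lF$ with $F$ an elliptic pencil and $l\ge2$, for we could transfer $F$ to a summand which it meets. Hence $H^1(N_i)=0$ by Proposition \ref{facts}iii). By \eqref{roots}, the class $N_i+N_j$ is nef. If it is not big, then $N_i=N_j$ is an elliptic pencil, and Lemma \ref{koszul}, applied to two distinct fibres, gives $b(D)=0$. So in every maximal triple the sums $N_i+N_j$ are nef and big.

Now choose a maximal triple with $D\cdot N_3$ as large as possible. Then $N_1$ and $N_2$ are nef, since by \eqref{roots} a curve negative on one of them could be transferred to $N_3$ without changing $q$.

Suppose that some $N_i$ equals $lF+\Gamma$ with $l\ge2$, as in Proposition \ref{facts}i). Transferring $F$ shows that $F\cdot N_j\le1$ for $j\neq i$. Assume first that $i\in\{1,2\}$. If $F\cdot N_3=1$, transferring $F$ to $N_3$ preserves $q$ and increases $D\cdot N_3$. If $F\cdot N_3=0$, then $N_3=F$, and exchanging $N_i$ with $N_3$ increases $D\cdot N_3$. Both are impossible, so $N_1$ and $N_2$ are free. If $i=3$, then $N_1=N_2=F$ by Proposition \ref{facts}iv), which we have excluded. Thus $N_3$ is free provided that it is nef.

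Finally, suppose that $\Gamma\cdot N_3<0$ for a $(-2)$-curve $\Gamma$. By \eqref{roots}, we have $D\cdot\Gamma=1$, and the triple $(N_1+\Gamma,N_2,N_3-\Gamma)$ is maximal. So $H^1(N_2+N_3-\Gamma)=0$, and $N_2+N_3$ has a section $\sigma$ which vanishes nowhere on $\Gamma$. The system $|N_1|$ is base-point free of degree one on $\Gamma$. Hence
$$H^0(D)=\sigma H^0(N_1)+x_\Gamma H^0(D-\Gamma),$$
contrary to $b(D)>0$. So all $N_i$ are free, and Proposition \ref{facts}iv) finishes the proof.
\end{proof}

Fix such classes $N_i$, and let $f_i$ be the morphism given by $|N_i|$.

\begin{lemma}\label{contract}
Let $\{i,j,k\}=\{1,2,3\}$, and let $Z$ be the intersection of general curves $C_i\in|N_i|$ and $C_j\in|N_j|$. Then $\varphi$ is a linear combination of the evaluations at the points of $Z$, and $f_k(Z)$ is a single point.
\end{lemma}

\begin{proof}
The scheme $Z$ is reduced by Bertini's theorem. Trivialize the three line bundles at its points. Since $H^1(N_k)=0$, Lemma \ref{koszul} shows that $\varphi(s)=\sum_{z\in Z}c_zs(z)$ for some constants $c_z$.

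For $\sigma\in H^0(N_i+N_j)$, adjunction identifies $\sigma/x_{C_j}$ with a differential on $C_i$ having at most simple poles along $Z$. The residue theorem gives a relation $\sum_z\rho_z\sigma(z)=0$, valid for all $\sigma$, with all $\rho_z\neq0$. It is the only such relation up to a scalar, because \eqref{kos} gives $h^1(\I_Z(N_i+N_j))\le h^2(\O)=1$.

For $t\in H^0(N_k)$ we have $\varphi(t\sigma)=0$ for all $\sigma$. So there is a scalar $\lambda(t)$ with $c_zt(z)=\lambda(t)\rho_z$ for all $z\in Z$. Taking $t$ non-zero at every point of $Z$, we see that all $c_z$ are non-zero. Then $t(z)=\lambda(t)\rho_z/c_z$ for all $t$ and $z$, so $f_k$ is constant on $Z$.
\end{proof}

\begin{lemma}\label{involution}
After renumbering, $N_1\cdot N_2=2$, and there is an involution $\iota$ of $X$ which exchanges the two points of $C_1\cap C_2$ for general $C_1\in|N_1|$ and $C_2\in|N_2|$.
\end{lemma}

\begin{proof}
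Suppose first that one of the classes, say $N_3$, has positive square. A general intersection $C_1\cap C_2$ avoids any given proper closed subset of $X$. It has at least two points and lies in a fibre of $f_3$. By Proposition \ref{facts}ii), it has exactly two points and $f_3$ has degree two. We take for $\iota$ the covering involution, which is regular because $X$ is a K3 surface.

Suppose now that the $N_i=F_i$ are elliptic pencils. By Lemma \ref{contract}, the image of $X$ in $(\PP^1)^3$ maps birationally to each $\PP^1\times\PP^1$. So it is a surface of type $(1,1,1)$, and the three numbers $F_i\cdot F_j$ have a common value $m$. It suffices to show that $m=2$, for then the covering involution of $(f_1,f_2)$ will do. Assume that $m\ge3$.

The trilinear equation of the image gives a non-zero element in the kernel of $\mu_{F_3,F_1+F_2}$. By the base-point free pencil trick, there is an effective divisor $T$ of class $F_1+F_2-F_3$. We have $T\cdot F_1=T\cdot F_2=0$ and $T\cdot F_3=2m$. Let $\Gamma$ be a component of $T$. It is a $(-2)$-curve orthogonal to $F_1$ and $F_2$, so it lies in a reducible fibre $\Phi$ of $f_1$.

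We claim that $\Phi=\Gamma+\Gamma_1$ for a $(-2)$-curve $\Gamma_1$ with $\Gamma\cdot\Gamma_1=2$. If not, Kodaira's list shows that $\Phi=\Gamma'+\Gamma''+\Theta$, where the components $\Gamma',\Gamma''$ meet transversally in one point $p$ and $\Theta>0$. Now $\Theta^2=-2$, and every divisor strictly between $0$ and $\Phi$ has square at most $-2$. So $\Theta$ is numerically connected, and $h^0(\O_\Theta)=1$. A smooth irreducible curve $C\in|F_2+F_3|$ has $C\cdot\Theta=D\cdot\Theta>0$. Hence
$$h^1(D-\Gamma'-\Gamma'')=h^0(\O_{C+\Theta})-1=0.$$
By Lemma \ref{koszul}, $\varphi$ is a multiple of the evaluation at $p$. This is impossible, since some product of sections of $F_1,F_2,F_3$ is non-zero at $p$. The claim follows.

Let $\zeta=\Gamma\cap\Gamma_1$, a scheme of length two. As $H^1(D-\Phi)=0$, Lemma \ref{koszul} gives $H^0(\I_\zeta(D))\subset\Dec(D)$. We have $\Gamma_1\cdot F_2=m$, so $\Gamma_1$ is not a component of $T$. Thus no other component of $T$ meets $\Gamma$, and $F_3\cdot\Gamma=-T\cdot\Gamma\ge2$. Since $H^1(F_2)=H^1(F_3)=0$, the restriction maps
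$$H^0(F_2+\Gamma_1)\to H^0(\O_{\Gamma_1}(m-2)),\qquad H^0(F_3+\Gamma)\to H^0(\O_\Gamma(F_3\cdot\Gamma-2))$$
are surjective. As $m\ge3$, the first space of sections surjects onto the sections over $\zeta$. The second contains a section which is invertible on $\zeta$. But $D=(F_2+\Gamma_1)+(F_3+\Gamma)$, so $\Dec(D)=H^0(D)$, a contradiction.
\end{proof}

\begin{proposition}\label{three}
If an ample class $D$ is a sum of three moving classes and $b(D)>0$, then $D$ is exceptional.
\end{proposition}

\begin{proof}
Let $\iota$ be as in Lemma \ref{involution}, and let $\pi:X\to Y=X/\iota$. A general member of $|N_1|$ or $|N_2|$ contains infinitely many orbits of $\iota$, so it is invariant. Hence $f_1$ and $f_2$ factor through $\pi$. So does $f_3$, by Lemma \ref{contract}.

Since $N_1\cdot N_2=2$, the map $f_1$ identifies $C_2/\iota$ with a line. So $Y$ is uniruled and $\iota$ is not symplectic. It follows that $Y$ is a smooth rational surface and $\pi_*\O_X=\O_Y\oplus\O_Y(K_Y)$. Write $N_i=\pi^*L_i$ with $L_i$ nef. Then $L=L_1+L_2+L_3$ is ample, and
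$$H^0(D)=\pi^*H^0(Y,L)\oplus w\cdot\pi^*H^0(Y,L+K_Y),$$
where $w\in H^0(-\pi^*K_Y)$ defines the ramification curve.

By Lemma \ref{contract}, $\varphi$ is a combination of the evaluations at two points $x$ and $\iota x$. On the first summand it is therefore a multiple of the evaluation at $\pi(x)$. It kills a product of sections of the $L_i$ which is non-zero at $\pi(x)$, so it vanishes on the whole first summand. Hence $\varphi(w\cdot\pi^*\sigma)\neq0$ for some $\sigma\in H^0(Y,L+K_Y)$. This section lies in $\Dec(D)$ unless $L+K_Y=0$. Thus $-K_Y=L$ is ample, and $K_Y^2\ge2\sum_{i<j}L_i\cdot L_j\ge6$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $X$ be a complex projective K3 surface, and let $D$ be an ample class which is not exceptional.
\begin{enumerate}[i)]
\item If $D$ is a sum of three moving classes, then $b(D)=0$.
\item For every decomposition $\{A,B\}$ of $D$,
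$$b(D)\le\max\{0,\;h^0(D)-h^0(A)\,h^0(B)\}.$$
\end{enumerate}
In particular, if $\Cox(X)$ has a minimal generator of degree $D$, then $D$ is Brill--Noether general.
\end{theorem}

\begin{proof}
Part i) is Proposition \ref{three}. For ii), we may thus assume that $D$ is not a sum of three moving classes. If $h^0(A)=1$ or $h^0(B)=1$, then $\mu_{A,B}$ is injective and we are done. Otherwise, let $\{A',B'\}$ be a decomposition as in Theorem \ref{maxrank}. Then
$$\dim\Dec(D)\ge\min\{h^0(D),h^0(A')h^0(B')\}\ge\min\{h^0(D),h^0(A)h^0(B)\}.\qedhere$$
\end{proof}

\begin{corollary}\label{unique}
Let $D$ be ample and not exceptional, with exactly one decomposition $\{A,B\}$. Put $\delta=h^0(D)-h^0(A)h^0(B)$. Then $b(D)=\max\{0,\delta\}$. If moreover $A\neq B$ and neither of them has a decomposition, then a minimal presentation of $\Cox(X)$ has exactly $\max\{0,-\delta\}$ relations of degree $D$.
\end{corollary}

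\begin{proof}
The first claim follows from Theorem \ref{main} and \eqref{lower}. In the second, $D$ is not a sum of three non-zero effective classes, so the space of minimal relations of degree $D$ is $\ker\mu_{A,B}$. The map $\mu_{A,B}$ is injective if $A$ or $B$ is not moving, and has maximal rank by Theorem \ref{maxrank} otherwise.
\end{proof}

By the Hilbert basis of the nef cone we mean the set of non-zero nef classes which are not sums of two non-zero nef classes.

\begin{corollary}\label{hilbert}
The degree of a minimal generator of $\Cox(X)$ is one of the following:
\begin{enumerate}[i)]
\item the class of a $(-2)$-curve;
\item a sum of at most two elements of the Hilbert basis of the nef cone;
\item an exceptional class;
\item $3(2F+\Gamma)$, where $F$ is an elliptic pencil with a section $\Gamma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $b(D)>0$, and assume that $D$ is not as in i)--iii). By Proposition \ref{nonample} and Theorem \ref{main}, $D$ is nef and big but not ample, and $D=N_1+N_2+N_3$ with the $N_i$ nef and non-zero. Choose a $(-2)$-curve $\Gamma$ with $D\cdot\Gamma=0$. Then $N_i\cdot\Gamma=0$ for all $i$.

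By Proposition \ref{facts}i), a nef class orthogonal to $\Gamma$ has $\Gamma$ as a fixed curve only if it is of the form $2F+\Gamma$ with $F\cdot\Gamma=1$. The class $N_j+N_k$ is not of this form. Indeed, one of its two summands would be orthogonal to $F$, hence a multiple of $F$, and would meet $\Gamma$. So Proposition \ref{nonample}iii), applied to $\{N_i,N_j+N_k\}$, gives $N_i=2F_i+\Gamma$ for each $i$.

If $F_1\neq F_2$, then $N=F_1+F_2+\Gamma$ is nef and orthogonal to $\Gamma$, and $D=N+(N+N_3)$. Both summands have square greater than $2=(2F+\Gamma)^2$, contrary to Proposition \ref{nonample}iii). By symmetry, $F_1=F_2=F_3$.
\end{proof}

The last two cases cannot be omitted. Case iii) occurs for a double plane of Picard number one, and case iv) for the double cover of $\mathbb F_4$ studied in \cite{Ott13}.

\begin{corollary}\label{square}
Let $\rho$ be the Picard number of $X$, and let $e$ be the exponent of the group $\Pic(X)^\vee/\Pic(X)$. If $D$ is ample and not exceptional, and $b(D)>0$, then $D^2<4\rho^2e$.
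\end{corollary}

\begin{proof}
By Theorem \ref{main}, $D$ is Brill--Noether general. Put $d=D^2$, and give $\Pic(X)\otimes\RR$ the Euclidean norm $\|x\|^2=2(x\cdot D)^2/d-x^2$.

Suppose that $A\in\Pic(X)$ has $\|A-D/2\|^2\le d/16$, and let $B=D-A$. Write $A=(\frac12+\tau)D+y$ with $y\cdot D=0$, so that $\tau^2d-y^2\le d/16$. This gives $A,B\in\Pos$, with $A^2,B^2\ge d/16$ and $A^2+B^2\ge3d/8$. Hence
$$h^0(A)h^0(B)\ge\frac{5d^2}{1024}+\frac{3d}8+4>\frac d2+2=h^0(D),$$
a contradiction. So the covering radius of $\Pic(X)$ exceeds $\sqrt d/4$.

By the transference theorem of \cite{Ban93}, the covering radius of a Euclidean lattice of rank $\rho$, multiplied by the length of a shortest non-zero vector of its dual, is at most $\rho/2$. The isometry $x\mapsto2(x\cdot D)D/d-x$ takes the Euclidean dual of $\Pic(X)$ to $\Pic(X)^\vee$. So there is a non-zero $v\in\Pic(X)^\vee$ with $|v^2|\le\|v\|^2<4\rho^2/d$.

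Assume that $d\ge4\rho^2e$. Since $ev^2\in\ZZ$, we get $v^2=0$. Then $\rho\ge2$ and $|v\cdot D|<\sqrt2\rho$. For a suitable sign, $F=\pm ev$ lies in $\Pos$, and $F\cdot D<\sqrt2\rho e\le d/4$. Hence $D-F\in\Pos$ and
$$h^0(F)h^0(D-F)\ge d-2F\cdot D+4>h^0(D),$$
which is again a contradiction.
\end{proof}

The linear dependence on $e$ is optimal, since $D^2=e$ when $\Pic(X)=\ZZ D$.

\section{Examples}\label{examples}

\noindent We first settle the exceptional degrees. We then determine the degrees of the generators in some infinite families, and finish with an example where they are not determined by the Picard lattice.

\subsection{A double cover of a del Pezzo surface}
Let $\pi:X\to Y$ be a double cover of a del Pezzo surface of degree at least six, with covering involution $\iota$, and let $D=-\pi^*K_Y$.

\begin{proposition}\label{dp}
We have $b(D)\le1$. Equality holds if and only if in every decomposition $\{A,B\}$ of $D$, either $\iota^*A=A$, or $A$ and $B$ are the classes of two $(-2)$-curves exchanged by $\iota$. In particular, $b(D)=1$ if $\Pic(X)=\pi^*\Pic(Y)$.
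\end{proposition}

\begin{proof}
We have $H^0(D)=\pi^*H^0(Y,-K_Y)\oplus\CC w$, where $w$ defines the ramification curve, which is smooth and irreducible. As $Y$ is toric, $H^0(Y,-K_Y)$ is spanned by monomials of degree at least two in the Cox coordinates of $Y$. So the first summand lies in $\Dec(D)$. Thus $b(D)\le1$, with equality exactly when every non-integral member of $|D|$ is pulled back from $Y$.

Assume the condition on decompositions, and suppose that $\Sigma=\{w+\pi^*s=0\}$ is not integral. Then $\Sigma$ and $\iota\Sigma$ have no common component, and $\pi$ embeds $\Sigma$ in $Y$. Let $C$ be an irreducible component of $\Sigma$. Comparing the adjunction formulas for $C$ and $\pi(C)$ gives $C\cdot\iota C=C\cdot D$. The condition implies that $\iota C$ is linearly equivalent to $C$, so $C\cdot(D-C)=0$. This is impossible, as ample divisors are numerically connected. Hence $b(D)=1$.

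Conversely, let $b(D)=1$, and let $\{A,B\}$ be a decomposition with $\iota^*A\neq A$. A member of $|A|$ has a component $C\neq\iota C$. Put $C_Y=\pi(C)$ and $G=-K_Y-C_Y$. All members of $|D|$ containing $C$ are pull-backs, so $G$ is effective and $h^0(D-C)=h^0(Y,G)$. If $G=0$, the only such member is $C+\iota C$. Then $C$ is a $(-2)$-curve and $\{A,B\}=\{C,\iota C\}$, as required.

Suppose that $G\neq0$. Then $C_Y$ has arithmetic genus $h^0(Y,-G)=0$. Also $h^1(Y,-G)=h^1(Y,-C_Y)=0$, so $h^0(\O_G)=1$. For a general anticanonical curve $\Lambda$ we get $h^1(Y,G)=h^0(\O_{G+\Lambda})-1=0$. Riemann--Roch now gives $h^0(Y,G)=K_Y^2-D\cdot C$. But $h^0(D-C)\ge\chi(D-C)\ge K_Y^2-D\cdot C+1$, a contradiction.
\end{proof}

\subsection{K3 surfaces with a rescaled Picard lattice}
Every even hyperbolic lattice of rank at most $10$ is the Picard lattice of a projective K3 surface \cite{Mor84}. Write $M(n)$ for the lattice $M$ with its form multiplied by $n$.

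First let $M$ be an even hyperbolic lattice without non-zero isotropic vectors. Such lattices exist in each rank $\rho\le4$. Let $e_0$ be the exponent of $M^\vee/M$, and let $\Pic(X)=M(n)$ with $n\ge2\rho^2e_0$. Every non-zero effective class is ample of square at least $2n$. None is exceptional, because $2$ is not an intersection number on $X$. If $b(D)>0$ and $D$ has a decomposition, Theorem \ref{main} gives $h^0(D)>(n+2)^2$, while Corollary \ref{square} gives $D^2<2n^2$. These inequalities are incompatible. So a minimal generating set of $\Cox(X)$ consists exactly of a basis of $H^0(D)$ for each non-zero effective class $D$ without decompositions.

Next let $M=U\oplus E_8$, the even unimodular hyperbolic lattice of rank $10$, and let $\Pic(X)=M(n)$ with $n\ge3$. There are no $(-2)$-curves and no exceptional classes. For each ample $D$ there is an elliptic pencil $F$ with $(F\cdot D)^2\le nD^2$, by \cite[Corollary 2.7.1]{CD89}. It follows that every non-zero effective class is a sum of elliptic pencils. It also follows that an ample class $D$ is a sum of three moving classes, unless
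\begin{itemize}
\item $D^2=2n$, or
\item $D^2=4n$ and $D\cdot F\neq n$ for all elliptic pencils $F$.
\end{itemize}
In these two cases every decomposition consists of two elliptic pencils. The number of decompositions is bounded independently of $n$, since the vectors of $M$ of square $2$ or $4$ form finitely many orbits under isometries. By Theorem \ref{main} and \eqref{lower}, for large $n$ the degrees of the minimal generators are exactly the elliptic pencils and the ample classes of these two kinds.

\subsection{A quartic surface containing four coplanar lines}
By \cite[\S\S3--4]{AS08}, there is a smooth quartic
$$X_0=\{g_4(x_0,x_1,x_2)+g_1(x_0,x_1,x_2)\,x_3^3=0\},\qquad\deg g_i=i,$$
with $\Pic(X_0)\simeq U(3)\oplus A_2$, such that the automorphism $\sigma$ multiplying $x_3$ by a primitive cube root of unity acts trivially on $\Pic(X_0)$. Let $H$ be the hyperplane class. The plane $g_1=0$ cuts out four lines through the point $p=(0:0:0:1)$.

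Every line and every smooth conic on $X_0$ is $\sigma$-invariant, being the only curve in its class. An invariant linear subspace either contains $p$ or lies in the plane $x_3=0$, which meets $X_0$ in a smooth quartic curve. So every reducible plane section of $X_0$ passes through $p$. The planes containing one of the four lines span all planes through $p$, and therefore $b(H)=1$ on $X_0$.

Now let $X_1$ be a very general member of the irreducible family of smooth quartics having a plane section made up of four lines. Specialization embeds $\Pic(X_1)$ primitively in $\Pic(X_0)$. The four lines span a lattice of rank four, so this embedding is an isometry, and it preserves $H$. On $X_1$ the four lines have no common point. Hence the planes containing one of them span $H^0(H)$, and $b(H)=0$ on $X_1$.

Both Cox rings are finitely generated, as $U(3)\oplus A_2$ is one of the lattices in the list recalled in \cite{ACR23}. So even in the finitely generated case, the Picard lattice does not decide whether a Brill--Noether general class is the degree of a minimal generator.

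\begin{thebibliography}{ACR23}

\bibitem[ACL21]{ACL21} M. Artebani, C. Correa Deisler and A. Laface, \emph{Cox rings of K3 surfaces of Picard number three}, J. Algebra 565 (2021), 598--626.

\bibitem[ACR23]{ACR23} M. Artebani, C. Correa Deisler and X. Roulleau, \emph{Mori dream K3 surfaces of Picard number four: projective models and Cox rings}, arXiv:2011.00475.

\bibitem[AHL10]{AHL10} M. Artebani, J. Hausen and A. Laface, \emph{On Cox rings of K3 surfaces}, Compos. Math. 146 (2010), 964--998.

\bibitem[AS08]{AS08} M. Artebani and A. Sarti, \emph{Non-symplectic automorphisms of order 3 on K3 surfaces}, Math. Ann. 342 (2008), 903--921.

\bibitem[Ban93]{Ban93} W. Banaszczyk, \emph{New bounds in some transference theorems in the geometry of numbers}, Math. Ann. 296 (1993), 625--635.

\bibitem[CD89]{CD89} F. Cossec and I. Dolgachev, \emph{Enriques surfaces I}, Progr. Math. 76, Birkh\"auser, 1989.

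\bibitem[GL86]{GL86} M. Green and R. Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986), 73--90.

\bibitem[KL07]{KL07} A. L. Knutsen and A. F. Lopez, \emph{A sharp vanishing theorem for line bundles on K3 or Enriques surfaces}, Proc. Amer. Math. Soc. 135 (2007), 3495--3498.

\bibitem[Laz86]{Laz86} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.

\bibitem[LC15]{LC15} M. Lelli-Chiesa, \emph{Generalized Lazarsfeld--Mukai bundles and a conjecture of Donagi and Morrison}, Adv. Math. 268 (2015), 529--563.

\bibitem[Mor84]{Mor84} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121.

\bibitem[Muk02]{Muk02} S. Mukai, \emph{New developments in the theory of Fano threefolds: vector bundle method and moduli problems}, Sugaku Expositions 15 (2002), 125--150.

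\bibitem[Ott13]{Ott13} J. C. Ottem, \emph{Cox rings of K3 surfaces with Picard number two}, J. Pure Appl. Algebra 217 (2013), 709--715.

\bibitem[SD74]{SD74} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974), 602--639.

\bibitem[Sha26]{Sha26} I. Shatova, \emph{Brill--Noether generality of curves and K3 surfaces}, arXiv:2601.14709.

\end{thebibliography}

\end{document}
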